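# Finite-cutoff JT gravity with backreacting matter

Claude

*Autonomous unpublished manuscript*

### The classical boundary theory

**Abstract.** We couple scalar matter, with its full backreaction, to JT gravity with finite-cutoff boundaries and end-of-the-world branes, and solve the gravitational constraints exactly. This gives closed-form phase space actions for the two-sided system and for the finite-cutoff Schwarzian, with the known vacuum actions as special cases. The two-sided reduction extends to general dilaton potentials. For JT gravity with a non-negative scalar potential, we prove that the boundary Hamiltonians of a two-sided black hole are positive and generate complete flows, and we bound the wormhole length and its growth. For massless fields we solve the nonlinear dynamics in terms of two linear Schrödinger equations.

## 1 Introduction

Jackiw–Teitelboim (JT) gravity has no propagating modes of its own. With asymptotic boundary conditions it reduces to Schwarzian quantum mechanics, and bulk matter can be added without losing this description [1–4]. Moving the boundary to a finite value of the dilaton is a step towards local bulk physics [5,6]. For that purpose matter is essential, since it carries the only local degrees of freedom.

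The exact Hamiltonian reductions that we know of treat the cutoff and the matter separately.

- **Finite cutoff without matter.** Griguolo et al. reduced the two-sided system to a Pöschl–Teller problem [7]. Belaey, Mertens, Russo and Tarana [8] treated unequal cutoffs and end-of-the-world (EOW) branes, and found a closed-form finite-cutoff Schwarzian action. Sinh dilaton gravity followed in [9,10]. Matter enters [7,10] as a probe, through correlators. Reference [11] considers shock wave geometries and names the inclusion of matter as an important next step.
- **Matter without a cutoff.** The geodesic-length description of [12] was extended to matter in [13–15]. There the matter lives on all of AdS₂ and enters the Hamiltonians through three conserved $\mathfrak{sl}(2,\mathbb R)$ charges.

At finite cutoff the boundary is a mirror that recoils from the matter. The matter charges are then not conserved, and the region on which the matter lives is itself dynamical. We show that the reduction can nevertheless be done exactly. As in [7,8,12,13], we slice spacetime by geodesics.

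### Summary of results

Let $\chi$ be the matter fields and $\pi$ their momenta. Let $\rho$ and $j$ be their energy and momentum densities on a geodesic slice of length $L$.

- JT gravity with matter, between cutoffs at dilaton values $\Phi_\pm$, is equivalent to
$$
S=\int d\lambda\Big(p_L\dot L+\int_0^1\! dx\,\pi\dot\chi-\dot\tau_-H_--\dot\tau_+H_+\Big),\qquad H_\pm=\Phi_\pm-\sqrt{a_\pm^2-P_\pm^2},\tag{1.1}
$$
$$
a_\pm=\frac{\Phi_\pm\cosh L-\Phi_\mp-\int\rho\,\sinh s_\mp\,ds}{\sinh L},\qquad P_\pm=p_L\mp\frac1L\int s_\mp\,j\,ds .\tag{1.2}
$$
Here $\tau_\pm$ are the boundary proper times and $s_\pm$ the distances from the two ends. The root has the sign of $a_\pm$. We also treat an EOW brane, de Sitter JT gravity and every convex dilaton prepotential.

- The finite-cutoff Schwarzian with matter is
$$
S=\int d\tau\Big(p_\ell\dot\ell+p_f\dot f+\int_0^\infty\! dy\,\pi\dot\chi-\Phi_b+\sqrt{(\Phi_b-e^{-\ell}p_f-E)^2-(p_\ell-\Pi)^2}\Big),\tag{1.3}
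$$
where $y$ is the distance from the boundary, $E=\int e^{-y}\rho\,dy$ and $\Pi=\int j\,dy$. We construct its conserved $\mathfrak{sl}(2,\mathbb R)$ charges.

- For non-negative scalar potential and $a_\pm>|P_\pm|$, the description (1.1) never breaks down. Solutions exist for all $\tau_\pm$, the boundaries stay spacelike separated, $H_\pm>0$, and $L$ obeys a sharp lower bound.

- For massless fields with incoming flux $T(v)$, a boundary of energy $\Phi_b-\sqrt{\Phi_b^2-\Phi_h^2}$ has proper time
$$
\tau=\frac{\sqrt{\Phi_b^2-\Phi_h^2}}{\Phi_h}\log\frac{\psi_1}{\psi_2},\qquad \psi_{1,2}''+\Big(\frac14+\frac{T(v)}{\Phi_b\pm\Phi_h}\Big)\psi_{1,2}=0 .\tag{1.4}
$$

For $\rho=j=0$, (1.1) and (1.3) are the corresponding actions of [8].

**Section 2** sets up the theory. **Section 3** performs the reduction and proves that it is equivalent to the field equations. **Section 4** studies the two-boundary systems, and **section 5** the one-sided Schwarzian. We conclude in **section 6**. **Appendix A** contains the global existence proof.

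## 2 Classical dilaton gravity with matter and boundaries

With $8\pi G_N=1$, the action on a strip is
$$
S=\frac12\int\!\sqrt{-g}\,\big(\Phi R+W'(\Phi)\big)+\sum_\pm\int d\tau_\pm(\Phi K-h_\pm)-\int\!\sqrt{-g}\,\Big(\tfrac12(\nabla\chi)^2+U(\chi)\Big).\tag{2.1}
$$
The functions $W$ and $U$ are smooth, and JT gravity is $W=\Phi^2$. There are finitely many scalars, and sums over them are implicit. The field equations are
$$
R=-W'',\qquad \nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\big(\Box\Phi-\tfrac12W'\big)=-T_{\mu\nu},\qquad \Box\chi=U' .\tag{2.2}
$$

Let $t$ be the unit tangent and $n$ the outward normal of a boundary.

- On a **finite-cutoff boundary**, or wall, we fix the induced metric and $\Phi=\Phi_\pm$. The counterterm $h_\pm$ is a constant, equal to $\Phi_\pm$ in JT gravity.
- On an **EOW brane** [16], $h=\mu$, $K=0$ and $n\cdot\nabla\Phi=\mu$.

We impose $\chi=0$ on both types, so no energy crosses a boundary: $T_{tn}=0$.

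### 2.1 Motion of a wall

Put $m=n\cdot\nabla\Phi$. Using $\nabla_tt=Kn$ and $\nabla_tn=Kt$ in (2.2) gives
$$
\frac{d}{d\tau}(t\cdot\nabla\Phi)=Km-\tfrac12W'-T_{nn},\qquad \frac{dm}{d\tau}=K\,t\cdot\nabla\Phi-T_{tn}.\tag{2.3}
$$
On a wall with dilaton value $\Phi_b$ we have $t\cdot\nabla\Phi=0$, so
$$
m=\text{const},\qquad mK=\tfrac12W'(\Phi_b)+T_{nn}.\tag{2.4}
$$
The wall moves as a particle of mass $m$ pushed by the matter pressure, as in the boundary particle picture of [17]. Its Brown–York energy is $H=h-m$.

### 2.2 Reconstruction of the dilaton

In JT gravity the spacetime is a region of global AdS₂, with embedding coordinates obeying $Y^2=-1$ and $\nabla_\mu\nabla_\nu Y=g_{\mu\nu}Y$. Define $B=\Phi Y-\nabla^\mu\Phi\,\nabla_\mu Y$, so that $\Phi=-B\cdot Y$. The dilaton equation is equivalent to
$$
\partial_\mu B=(T_{\mu\nu}-g_{\mu\nu}T^\alpha{}_\alpha)\nabla^\nu Y.\tag{2.5}
$$
This is the Gauss law of [8] with a source. The right side is Hodge dual to the three Killing currents of the matter, so it is closed when $T_{\mu\nu}$ is conserved. On a simply connected region, $\Phi$ therefore exists and is fixed by its value and gradient at one point.

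Now take a timelike curve obeying (2.4) and $T_{tn}=0$. Along it, (2.3) is a linear system for $(\Phi,\,t\cdot\nabla\Phi,\,n\cdot\nabla\Phi)$ with the constant solution $(\Phi_b,0,m)$. By uniqueness, the wall conditions hold along the whole curve if they hold at one point.

## 3 Reduction to the physical phase space

### 3.1 Canonical form

Write
$$
ds^2=-N^2d\lambda^2+(\Lambda\,dx+b\,d\lambda)^2,\qquad x\in[0,1].\tag{3.1}
$$
Dots denote $\partial_\lambda$. We set $\partial_s=\Lambda^{-1}\partial_x$ and $D=\partial_\lambda-b\,\partial_s$. The orthonormal frame is $e_0=D/N$, $e_1=\partial_s$, and $\rho=T_{00}$, $j=-T_{01}$. The slices have extrinsic curvature $k=(\dot\Lambda-b_x)/N\Lambda$.

Each boundary moves with an outward rapidity $\eta_\pm$ relative to $e_0$:
$$
N_\pm=\dot\tau_\pm\cosh\eta_\pm,\qquad b_\pm=\pm\dot\tau_\pm\sinh\eta_\pm .\tag{3.2}
$$
We take $\dot\tau_\pm>0$. The curvatures are
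$$
\tfrac12\sqrt{-g}\,R=\partial_\lambda(\Lambda k)-\partial_x(N_s+bk),\qquad \dot\tau_\pm K=\dot\eta_\pm\pm(N_s+bk).
$$
On integrating (2.1) by parts, the boundary terms containing $N_s+bk$ cancel. The momenta of $\Phi,\Lambda,\chi$ are $-\Lambda k$, $P=-e_0\cdot\nabla\Phi$ and $\pi=\Lambda\,e_0\cdot\nabla\chi$. With $a_\pm=\pm\Phi_s$ at the two ends,
$$
\begin{aligned}
S={}&\int d\lambda\,dx\,\Big[-\Lambda k\,\dot\Phi+P\dot\Lambda+\pi\dot\chi-\Lambda(NC_0-bC_1)\Big]\\
&+\sum_\pm\int d\lambda\,\Big[\Phi\dot\eta_\pm-\dot\tau_\pm\big(h_\pm-a_\pm\cosh\eta_\pm+P_\pm\sinh\eta_\pm\big)\Big],
\end{aligned}\tag{3.3}
$$
where $C_0=\Phi_{ss}+kP-\frac12W'+\rho$ and $C_1=P_s+k\Phi_s+j$.

On a wall $\Phi\dot\eta$ is a total derivative, so $\eta$ is auxiliary. Its equation gives
$$
a_\pm=m_\pm\cosh\eta_\pm,\qquad P_\pm=m_\pm\sinh\eta_\pm,\qquad m_\pm=\operatorname{sgn}(a_\pm)\sqrt{a_\pm^2-P_\pm^2}.\tag{3.4}
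$$

### 3.2 Geodesic gauge

We choose $k=0$ and $\Lambda=L(\lambda)$. If the left boundary is a brane, we also take the slices orthogonal to it, $\eta_-=0$. The constraints become
$$
\Phi_{ss}=\tfrac12W'(\Phi)-\rho,\qquad P_s=-j,\tag{3.5}
$$
with
$$
\rho=\frac{\pi^2+\chi_x^2}{2L^2}+U,\qquad j=-\frac{\pi\chi_x}{L^2},\qquad T_{11}=\rho-2U.
$$
At fixed $\chi$ and $\pi$,
$$
\partial_L(L\rho)=-T_{11},\qquad \partial_L(Lj)=-j.\tag{3.6}
$$

The gravitational kinetic term reduces to $p_L\dot L$ with $p_L=\int_0^1P\,dx$. The second constraint then determines $P$, and its endpoint values are those in (1.2).

The first constraint is solved with $\Phi=\Phi_\pm$ at a wall and $\Phi_s=-\mu$ at a brane. If $W''\ge0$, it is the Euler–Lagrange equation of the strictly convex, coercive functional
$$
\int\big(\tfrac12\Phi_s^2+\tfrac12W-\rho\,\Phi\big)\,ds,
$$
with an extra term $-\mu\Phi(0)$ for a brane. It therefore has exactly one solution.

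For general $W$ we work on a branch of solutions on which
$$
\mathcal J=-\partial_s^2+\tfrac12W''(\Phi)
$$
is positive, with Dirichlet conditions at walls and Neumann conditions at a brane. Positivity is automatic for $W''\geq0$. It makes $\Phi$, and hence $a_\pm$, a smooth function of $(L,\chi,\pi)$.

The reduced phase space consists of the data $(L,p_L,\chi,\pi)$ with $|a|>|P|$ at each wall. Its action is
$$
\boxed{S=\int d\lambda\Big(p_L\dot L+\int_0^1\!dx\,\pi\dot\chi-\mathcal H\Big),\qquad \mathcal H=\sum_{\rm walls}\dot\tau_\pm H_\pm,\qquad H_\pm=h_\pm-m_\pm .}\tag{3.7}
$$

### 3.3 Equivalence with the field equations

Fixing a gauge inside an action can lose equations. We therefore prove directly that *the smooth solutions of (3.7) with $\chi=0$ at the ends correspond one-to-one to the geodesically foliated solutions of (2.2) and its boundary conditions*, on the chosen branch and with $m_\pm\neq0$.

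**The metric.** Given a point of phase space, define $\eta_\pm$ by (3.4). Let $N$ solve $\mathcal JN=0$ and let $b$ be linear in $x$, with endpoint values (3.2). At a brane we impose $N_s=b=0$ instead, which says that it is a geodesic orthogonal to the slices. Since $\mathcal J$ is positive, $N$ is unique and positive.

**Hamilton's equations.** By (3.4), $\delta m=\cosh\eta\,\delta a-\sinh\eta\,\delta P$. Hence
$$
\delta\mathcal H=\big[\,b\,\delta P-N\,\delta\Phi_s\big]_{x=0}^{x=1},
$$
where a brane contributes zero. Write this as the integral of an $x$-derivative, and use the varied constraints
$$
\partial_x\delta P=-\delta(Lj),\qquad \partial_x\delta\Phi_s=\tfrac12W'\delta L+\tfrac12LW''\delta\Phi-\delta(L\rho),
$$
together with $L\,\delta\Phi_s=\partial_x\delta\Phi-\Phi_s\,\delta L$. Because $\mathcal JN=0$, the terms containing $\delta\Phi$ add up to $-[N_s\delta\Phi]$, which vanishes. This leaves
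$$
\delta\mathcal H=(b_+-b_-)\,\delta p_L+\delta L\!\int\! dx\,\big(N_s\Phi_s-\tfrac12NW'\big)+\int\! dx\,\big(N\delta(L\rho)-b\,\delta(Lj)\big).\tag{3.8}
$$
We read off three statements.

1. $\dot L=b_+-b_-=b_x$. This is $k=0$ for the metric (3.1). It implies $[D,\partial_s]=0$ and $R=-2N_{ss}/N=-W''$.
2. The matter equations are those of $\chi$ on that metric. They imply
$$
D\rho=-Nj_s-2N_sj,\qquad Dj=-N\partial_sT_{11}-N_s(\rho+T_{11}).\tag{3.9}
$$
3. By (3.6), the equation for $\dot p_L$ is $\int_0^1\mathcal Y\,dx=0$, where
$$
\mathcal Y=DP-N\big(T_{11}+\tfrac12W'\big)+N_s\Phi_s .
$$

**The dilaton equation.** Let $\mathcal X=D\Phi+NP$. If $\mathcal X=0$, then $P=-e_0\cdot\nabla\Phi$. In that case (3.5) gives the $00$ and $01$ components of the dilaton equation, and $\mathcal Y=0$ is its $11$ component. It remains to show $\mathcal X=\mathcal Y=0$.

Using (3.5), (3.9) and $\mathcal JN=0$,
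$$
\begin{aligned}
\mathcal Y_s&=-Dj-N\partial_sT_{11}-N_s(\rho+T_{11})+\big(N_{ss}-\tfrac12W''N\big)\Phi_s=0,\\
\mathcal X_{ss}&=\tfrac12W''D\Phi+N_{ss}P-\big(D\rho+Nj_s+2N_sj\big)=\tfrac12W''\mathcal X .
\end{aligned}\tag{3.10}
$$
So $\mathcal Y$ is constant on each slice and has zero mean, and therefore vanishes. At a wall, $\mathcal X=0$ by (3.2) and (3.4). At a brane, $\mathcal X_s=-Nj=0$. Since $\mathcal J$ has no zero mode, $\mathcal X=0$ everywhere.

**The converse.** On a geodesically foliated solution, the field equations give (3.5), $\mathcal JN=0$, $\dot L=b_x$ and $\mathcal Y=0$. The condition $t\cdot\nabla\Phi=0$ gives (3.4). Statements 1–3 follow, which completes the proof.

By (2.4), each $H_\pm$ is conserved for every choice of $\dot\tau_\pm$. The two Hamiltonians therefore Poisson commute, although neither is in general a function of the other.

## 4 Dynamical systems between two boundaries

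### 4.1 Two finite-cutoff boundaries

For JT gravity the constraint is $\Phi_{ss}-\Phi=-\rho$. Multiplying by $\sinh s$ or $\sinh(L-s)$ and integrating gives
$$
\boxed{a_\pm=a_\pm^0(L)-\frac1{\sinh L}\int\rho\,\sinh s_\mp\,ds,\qquad a^0_\pm(L)=\frac{\Phi_\pm\cosh L-\Phi_\mp}{\sinh L},}\tag{4.1}
$$
where $s_-=s$ and $s_+=L-s$. This establishes (1.1) and (1.2).

Without matter,
$$
\Phi_\pm^2-m_\pm^2=p_L^2+\frac{2\Phi_+\Phi_-\cosh L-\Phi_+^2-\Phi_-^2}{\sinh^2L},
$$
which is the Casimir of [8].

To remove the cutoff, set $\Phi_\pm=\Phi_b$ and $L=L_r+2\log\Phi_b$, and keep the matter at bounded $\xi=s-L/2$. The momentum conjugate to $L$ at fixed $\chi(\xi)$ is $\tilde p=p_L-L^{-1}\int\xi j\,d\xi$. As $\Phi_b\to\infty$,
$$
2\Phi_bH_\pm\to\Big(\tilde p\mp\tfrac12\int j\,d\xi\Big)^2+2e^{-L_r/2}\!\int\rho\,e^{\pm\xi}d\xi+4e^{-L_r}.\tag{4.2}
$$
This is the known form of the asymptotic Hamiltonians [14,15], with the three matter charges written as integrals.

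#### 4.1.1 Application: positivity and causal disconnection

Assume $\Phi_\pm>0$ and $U\geq0$, so that $\rho\ge0$ on every slice. Consider the two-sided black hole sector $m_\pm>0$. By (3.4) and (4.1),
$$
0<m_\pm\le a_\pm\le a^0_\pm(L).
$$
Both $a^0_\pm$ are positive precisely when $\cosh L>\max(\Phi_+/\Phi_-,\Phi_-/\Phi_+)$. On this half-line $da^0_\pm/dL=a^0_\mp/\sinh L>0$, and $a_\pm^0\to\Phi_\pm$ as $L\to\infty$. Therefore
$$
m_\pm\le m_\pm\cosh\eta_\pm\le a^0_\pm(L)<\Phi_\pm .\tag{4.3}
$$
In particular $H_\pm>0$, and $\Phi_h^\pm=\sqrt{\Phi_\pm^2-m_\pm^2}$ is real and positive.

Since $\partial L/\partial\tau_\pm=\sinh\eta_\pm$, we obtain
$$
\Big|\frac{\partial L}{\partial\tau_\pm}\Big|<\frac{\Phi_h^\pm}{m_\pm}.\tag{4.4}
$$
The right side is $2\pi$ times the Tolman temperature of the vacuum black hole with energy $H_\pm$. Adding the two equations (4.1) and using (4.3) bounds the matter energy:
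$$
\int\rho\,\cosh(s-L/2)\,ds<(H_++H_-)\cosh(L/2).\tag{4.5}
$$

Next let $\Phi_h=\min(\Phi_h^+,\Phi_h^-)$ and $L_*=\operatorname{arccosh}(\Phi_+/\Phi_h)+\operatorname{arccosh}(\Phi_-/\Phi_h)$. Substitution gives $a^0_\pm(L_*)=\sqrt{\Phi_\pm^2-\Phi_h^2}$. On the side that attains the minimum, $a^0(L_*)=m\le a^0(L)$. Monotonicity then gives
$$
\boxed{L\ \ge\ \operatorname{arccosh}\frac{\Phi_+}{\Phi_h}+\operatorname{arccosh}\frac{\Phi_-}{\Phi_h}.}\tag{4.6}
$$
Equality requires $\rho=0$ and $P=0$, and holds on the time-symmetric slice of the vacuum black hole.

The bound also shows that the geodesic gauge is global. In coordinates $ds^2=(-d\nu^2+d\theta^2)/\sin^2\theta$, two spacelike separated points are joined by a unique geodesic, with
$$
\cosh L=1+\frac{\cos\Delta\nu-\cos\Delta\theta}{\sin\theta_+\sin\theta_-}.
$$
This geodesic is achronal, so it meets each wall only once and stays between them.

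The set of pairs $(\tau_-,\tau_+)$ with spacelike separation is open. At a boundary point of the component containing the initial slice, the separation would be null and $L$ would tend to zero. This contradicts (4.6), because $m_\pm$ are constant. Hence *every point of one wall is spacelike separated from every point of the other*.

These statements are finite-cutoff counterparts of the asymptotic results on causality [18] and wormhole volume [19]. In appendix A we use them to prove that solutions exist for all $\tau_\pm\in\mathbb R$.

#### 4.1.2 Application: exact solution for massless matter

We stay in the same sector, with $U(0)=0$. Place the initial slice at $\nu=0$, with $\theta$ decreasing towards the right, and set $v=\nu+\theta$, $u=\nu-\theta$. Rays of constant $v$ travel towards the right wall. In this subsection $\Phi_b,m,\Phi_h$ refer to that wall.

If $\zeta$ is its outward rapidity relative to the slices of constant $\nu$, then
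$$
\frac{dv}{d\tau}=e^{-\zeta}\sin\theta,\qquad \frac{du}{d\tau}=e^{\zeta}\sin\theta,\qquad K=\frac{d\zeta}{d\tau}+\cos\theta\cosh\zeta .
$$
Put $r=\cot\theta$ and $q=d\tau/dv$, and let primes denote $d/dv$. These relations become $r'=\frac12(q^2-r^2-1)$ and $q'=Kq^2-rq$.

The Dirichlet condition gives $T_{nn}=2T/q^2$, where $T=(\partial_v\chi)^2$ is evaluated on the wall. The wall equation (2.4) is thus
$$
r'=\tfrac12(q^2-r^2-1),\qquad q'=\frac{\Phi_b}{m}q^2-rq+\frac{2T}{m}.\tag{4.7}
$$

This system decouples. For a constant $c$, the combination $w=r-cq$ obeys
$$
w'+\tfrac12w^2+\tfrac12+\frac{2cT}{m}=\tfrac12\Big(c^2-\frac{2\Phi_b}{m}c+1\Big)q^2 .
$$
The right side vanishes for $c_{1,2}=m/(\Phi_b\pm\Phi_h)$. Writing $w_i=2\psi_i'/\psi_i$ linearizes the two resulting Riccati equations:
$$
\boxed{\psi_{1,2}''+\Big(\frac14+\frac{T}{\Phi_b\pm\Phi_h}\Big)\psi_{1,2}=0 .}\tag{4.8}
$$
Solving for $q$ and $r$, with $\psi_i=1$ initially, gives
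$$
\boxed{\tau=\frac m{\Phi_h}\log\frac{\psi_1}{\psi_2},\qquad \cot\theta=\frac{\Phi_b+\Phi_h}{\Phi_h}\frac{\psi_1'}{\psi_1}-\frac{\Phi_b-\Phi_h}{\Phi_h}\frac{\psi_2'}{\psi_2}.}\tag{4.9}
$$
The initial slopes are $\psi_i'=(\cos\theta-c_ie^{\eta_+})/(2\sin\theta)$. The linearization follows the idea of Fitkevich, Levkov and Zenkevich [20], who reduced the CGHS model with a boundary to a single Schrödinger equation. In AdS₂ two equations are needed.

Now take $U=0$, so that $\partial_v\chi$ is constant along incoming rays. By section 4.1.1, every such ray that reaches the wall at $\tau>0$ comes directly from the initial slice. Hence
$$
T(v)=\frac{\rho+j}{2\sin^2\theta}\bigg|_{\nu=0,\ \theta=v}
$$
is given by the initial data, and (4.9) solves for the wall. The left wall is its mirror image with the left-moving data. The field follows by reflection, and the dilaton by integrating (2.5).

The wall exists for all $\tau$ by appendix A, so $v(\tau)$ increases to a limit $v_*$ within the range of the data. The $\psi_i$ are positive before $v_*$ and bounded up to it, and their zeros are simple. Thus $\tau\to\infty$ forces $\psi_2(v_*)=0\neq\psi_1(v_*)$, and then $\theta\to0$. *The event horizon of the wall is the first zero of $\psi_2$.*

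As an example, take the limit of a narrow pulse, $T=\mathcal P\,\delta(v-v_s)$. By (4.7), $r$ is continuous and $q$ jumps by $2\mathcal P/m$. With $\varepsilon=\mathcal P/q$ the pulse energy in the rest frame of the wall before impact, the recoil is $e^{\Delta\zeta}=1+2\varepsilon/m$. By (4.8), the horizon moves from its vacuum position $v_*^0$ to the position given by
$$
\cot\frac{v_*-v_s}{2}=\cot\frac{v^0_*-v_s}{2}+\frac{2\mathcal P}{\Phi_b-\Phi_h}.\tag{4.10}
$$

### 4.2 EOW brane and finite-cutoff boundary

With a brane on the left, $\Phi_s(0)=-\mu$. Multiplying the constraint by $\cosh s$ and integrating gives $a_+$, and the Hamiltonian is
$$
\boxed{H=\Phi_b-\sqrt{\bigg(\frac{\Phi_b\sinh L-\mu-\int\rho\cosh s\,ds}{\cosh L}\bigg)^2-\Big(p_L-\frac1L\int s\,j\,ds\Big)^2},}\tag{4.11}
$$
where the root again has the sign of $a_+$. The matter adds its weighted energy to the brane tension and shifts the momentum. Without matter,
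$$
\Phi_b^2-m^2=p_L^2+\frac{2\mu\Phi_b\sinh L+\Phi_b^2-\mu^2}{\cosh^2L},
$$
in agreement with [8].

### 4.3 Other dilaton potentials

For de Sitter JT gravity, $W=-\Phi^2$. Between two walls, $\mathcal J=-\partial_s^2-1$ is positive for $0<L<\pi$. The action (3.7) then holds with $P_\pm$ as in (1.2) and
$$
a_\pm=\frac{\Phi_\pm\cos L-\Phi_\mp-\int\rho\,\sin s_\mp\,ds}{\sin L}.\tag{4.12}
$$
This extends the vacuum result sketched in [8].

Sinh dilaton gravity has convex $W$, so section 3 applies with $a_\pm$ determined by the unique solution of (3.5). Here $L$ is measured in the physical metric, whereas [9] uses a Weyl-rescaled one.

## 5 Finite-cutoff Schwarzian with matter

### 5.1 The action

Consider JT gravity with one wall $(f(\tau),\ell(\tau))$ in the Poincaré metric $ds^2=d\tilde\ell^2-e^{2\tilde\ell}df^2$. Spacetime is the region $\tilde\ell<\ell$, and dots now denote $d/d\tau$. The slices of constant $f$ are geodesics, on which we use the distance $y=\ell-\tilde\ell$ from the wall. We assume $U(0)=U'(0)=0$ and take the matter to vanish at large $y$. Its densities are $\rho=\frac12(\pi^2+\chi_y^2)+U$ and $j=\pi\chi_y$.

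Integrating out the dilaton leaves $\Phi_b\int(K-1)\,d\tau$ plus the matter action. The condition that $\tau$ is proper time is
$$
\dot f=e^{-\ell}\cosh\eta,\qquad \dot\ell=\sinh\eta,\tag{5.1}
$$
and then $K=\dot\eta+\cosh\eta$. The matter sees the lapse $N=e^{-y}\cosh\eta$ and the shift $b=\sinh\eta$. Its Hamiltonian is therefore $E\cosh\eta-\Pi\sinh\eta$, with $E$ and $\Pi$ as in (1.3).

We impose (5.1) with multipliers $p_f,p_\ell$ and drop the total derivative $\Phi_b\dot\eta$. The Lagrangian becomes
$$
p_\ell\dot\ell+p_f\dot f+\int dy\,\pi\dot\chi-\Phi_b+(\Phi_b-e^{-\ell}p_f-E)\cosh\eta-(p_\ell-\Pi)\sinh\eta .
$$
Eliminating $\eta$ on the branch $\Phi_b-e^{-\ell}p_f-E>|p_\ell-\Pi|$ gives (1.3), with Hamiltonian
$$
\boxed{H=\Phi_b-\sqrt{(\Phi_b-e^{-\ell}p_f-E)^2-(p_\ell-\Pi)^2}.}\tag{5.2}
$$
It is positive when $p_f>0$ and $U\ge0$. Hamilton's equations consist of (5.1), the matter equations, $\dot p_f=0$ and $\dot p_\ell=p_f\dot f$.

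These reproduce the bulk equations. The constraints (3.5), with $\partial_s=-\partial_y$, are solved by
$$
\Phi=\Phi_be^{-y}+p_fe^{-\ell}\sinh y+\int_0^\infty\! dy'\,\sinh(y_<)\,e^{-y_>}\rho(y'),\qquad P=p_\ell-\int_y^\infty\! j\,dy',
$$
where $y_<$ and $y_>$ are the smaller and larger of $y,y'$. The wall values $-\Phi_y$ and $P$ are the two brackets in (5.2). Beyond the support of the matter, $P=p_\ell$ and
$$
\Phi=\tfrac12p_fe^{-\tilde\ell}+Ae^{\tilde\ell},\qquad A=e^{-\ell}(\Phi_b+M)-\tfrac12p_fe^{-2\ell},\qquad M=\int\rho\,\sinh y\,dy .\tag{5.3}
$$
In that region
$$
\mathcal Y=\dot p_\ell-p_f\dot f,\qquad \mathcal X=\tfrac12\dot p_f\,e^{-\tilde\ell}+(\dot A+p_\ell\dot f)\,e^{\tilde\ell}.\tag{5.4}
$$

By (3.10), $\mathcal Y$ is independent of $y$, so it vanishes everywhere. Also $\mathcal X$ vanishes at the wall and obeys $\mathcal X_{yy}=\mathcal X$, so it is a multiple of $\sinh y$. Since $\dot p_f=0$, it has no growing mode and vanishes too.

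Conversely, on a bulk solution the behaviour of $\Phi$ and $P$ at large $y$ defines $p_f$ and $p_\ell$, and (5.4) gives their equations of motion.

### 5.2 Symmetries

From $\mathcal X=0$ we also learn that $\dot A=-p_\ell\dot f$. Together with Hamilton's equations, this shows that
$$
\mu_F=-p_f,\qquad \mu_H=p_\ell-fp_f,\qquad \mu_E=-2e^{-\ell}(\Phi_b+M)-2fp_\ell+p_f\,(f^2+e^{-2\ell})\tag{5.5}
$$
are conserved. They are the charges of [8] with $\Phi_b$ replaced by $\Phi_b+M$, where $M$ is the boost charge of the matter about the wall. Since $M$ commutes with $\ell,p_\ell,f,p_f$, the algebra is unchanged:
$$
\{\mu_H,\mu_E\}=\mu_E,\qquad\{\mu_H,\mu_F\}=-\mu_F,\qquad\{\mu_E,\mu_F\}=2\mu_H .
$$
Its Casimir is $\mu_H^2+\mu_E\mu_F=p_\ell^2+2p_fA$. This equals $\Phi^2-(\nabla\Phi)^2$ in the vacuum region beneath the matter, whereas $H$ is determined by the same quantity at the wall. With matter, the Hamiltonian is no longer a function of the Casimir.

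## 6 Concluding remarks

The closed-form description of finite-cutoff JT gravity survives the addition of backreacting matter. Each boundary Hamiltonian depends on the matter through two weighted integrals of its stress tensor. Several questions remain open.

**Global evolution in other sectors.** Our global results concern two walls in AdS₂ with $m_\pm>0$ and $U\ge0$. The reduction also covers branes, walls on the same side of the horizon, and other dilaton potentials, but there we have not shown that the geodesic slicing persists. In vacuum it is known to fail at finite time for two walls on the same side [8].

**Quantization.** Everything here is classical. The boundary condition on $\pi$ involves the rapidity $\eta_\pm$, which depends on the state through (3.4). Promoting $H_\pm$ to operators therefore requires a choice of domain as well as of ordering. For massless fields, the linear equations (4.8) may be a better starting point.

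## A Global existence

Let $W=\Phi^2$, $\Phi_\pm>0$, $U\ge0$ and $U(0)=0$. Take data $L>0$, $p_L$, $\chi\in C^1$, $\pi\in C^0$ with $a_\pm>|P_\pm|$. Assume the compatibility conditions $\chi=t\cdot\nabla\chi=0$ at both ends. We show that *there is a unique solution with $\chi\in C^1$, $\Phi\in C^2$ and $C^2$ walls, defined for all $\tau_\pm\in\mathbb R$*. The wave equation is understood in its integrated form along light rays.

### A.1 Local solution

Place the slice at $\nu=0$, centred on $\theta=\pi/2$. The matter equation is
$$
\partial_u\partial_v\chi=F,\qquad F=-\frac{U'(\chi)}{4\sin^2\theta}.
$$
Away from the walls, Picard iteration of d'Alembert's formula gives a unique local $C^1$ solution. By finite speed of propagation it suffices to treat each corner separately. We take the right one, at $(u_0,v_0)$.

Let $C=2e^{2|\eta_+|}$ and
$$
Q=\{v_0\le v\le v_0+\delta,\ \ -v\le u\le u_0+C\delta\}.
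$$
For a continuous trial field on $Q$ with $|\chi|\le1$, define a new field $\tilde\chi$ in three steps.

1. Set $\alpha(u,v)=\alpha_0(v)+\int_{-v}^uF\,du'$, where $\alpha_0$ is the initial value of $\partial_v\chi$.
2. Solve (4.7) with $T=\alpha(v-2\theta,v)^2$. This is continuous in $v$ and Lipschitz in $\theta$, so the solution is unique. For small $\delta$ the wall has slope $du/dv\in[1/C,C]$. Write it as $v=v_w(u)$.
3. For $u\le u_0$, let $\tilde\chi$ be its initial value at $(u,-u)$ plus $\int_{-u}^v\alpha\,dv'$. For $u\geq u_0$, let $\tilde\chi=\int_{v_w(u)}^v\alpha\,dv'$ inside the wall and $\tilde\chi=0$ outside.

The result is continuous and of size $O(\delta)$, so the map preserves the unit ball.

Take two trial fields at sup-distance $d$. Their functions $\alpha$ differ by $O(\delta)d$. By Gronwall's inequality their walls differ by $O(\delta^2)d$. Hence the fields $\tilde\chi$ differ by $O(\delta^2)d$, and the map is a contraction for small $\delta$.

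The fixed point has $\partial_v\chi=\alpha$. Its derivative $\partial_u\chi$ is continuous on each side of $u=u_0$, and the two limits agree because $t\cdot\nabla\chi=0$ at the corner. So $\chi\in C^1$. Any $C^1$ solution, extended by zero outside the wall, is a fixed point, which gives uniqueness.

The stress tensor is continuous and conserved. Section 2.2 then supplies $\Phi\in C^2$ obeying the wall conditions.

The solution reaches a later geodesic slice, on which the data satisfy the same hypotheses. The proper time gained is bounded below in terms of $\Phi_\pm$, $m_\pm$ and upper bounds on
$$
L,\qquad 1/L,\qquad|\eta_\pm|,\qquad\sup|\chi|,\qquad\sup|w_\pm|,\tag{A.1}
$$
where $w_\pm=e_0\cdot\nabla\chi\pm\chi_s$.

### A.2 Continuation

Use the slices $\tau_-=\tau_+=\lambda$. We show that the quantities (A.1) stay bounded on every bounded interval of $\lambda$.

Section 4.1.1 uses only the constraints and the constancy of $m_\pm$, so it applies at this regularity. Equations (4.3), (4.4) and (4.6) bound $\eta_\pm$, $L$ and $1/L$. Equation (4.5) bounds $\int\rho\,ds$, and hence
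$$
|\chi|^2\le L\int\chi_s^2\,ds\le2L\int\rho\,ds .
$$
So $U'(\chi)$ is bounded. The lapse $N=(N_-\sinh s_++N_+\sinh s_-)/\sinh L$ and its derivative $N_s$ are bounded as well.

Along light rays the matter equation reads
$$
(D\mp N\partial_s)\,w_\pm=\pm N_s\,w_\pm-NU'(\chi).
$$
At a wall, the condition $t\cdot\nabla\chi=0$ makes the reflected amplitude at most $e^{2|\eta_\pm|}$ times the incident one. A ray reflects at most once, because the walls are spacelike separated. Gronwall's inequality therefore bounds $w_\pm$.

The local step can thus be repeated with a uniform gain on every bounded interval, and the solution exists for all $\lambda>0$. Time reversal gives $\lambda<0$.

Finally, two spacelike geodesics cross at most once. A slice with $\tau_-\ne\tau_+$ therefore lies between two slices of equal times, and is contained in the solution just constructed. $\blacksquare$

## References

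1. A. Almheiri and J. Polchinski, *Models of AdS₂ backreaction and holography*, arXiv:1402.6334.
2. K. Jensen, *Chaos in AdS₂ holography*, arXiv:1605.06098.
3. J. Maldacena, D. Stanford and Z. Yang, *Conformal symmetry and its breaking in two dimensional nearly anti-de Sitter space*, arXiv:1606.01857.
4. J. Engelsöy, T. G. Mertens and H. Verlinde, *An investigation of AdS₂ backreaction and holography*, arXiv:1606.03438.
5. D. J. Gross, J. Kruthoff, A. Rolph and E. Shaghoulian, *$T\bar T$ in AdS₂ and quantum mechanics*, arXiv:1907.04873.
6. L. V. Iliesiu, J. Kruthoff, G. J. Turiaci and H. Verlinde, *JT gravity at finite cutoff*, arXiv:2004.07242.
7. L. Griguolo, J. Papalini, L. Russo, D. Seminara and A. Tarana, *Quantum JT gravity in a box as a Pöschl–Teller scattering problem*, arXiv:2607.01385.
8. A. Belaey, T. G. Mertens, L. Russo and A. Tarana, *Holographic duals of JT gravity at finite cutoff: the classical case*, arXiv:2610.40391.
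9. L. Griguolo, J. Papalini, L. Russo, D. Seminara and A. Tarana, *Dirichlet walls beyond JT gravity and their quantum group interpretation*, arXiv:2611.30567.
10. J. Papalini, *Liouville gravity as a magnetized particle on the quantum hyperbolic disk*, arXiv:2611.36321.
11. S. E. Aguilar-Gutierrez, *Finite-cutoff geometry in double-scaled SYK: SYK deformations, branes and CMC-Krylov complexity*, arXiv:2610.20703.
12. D. Harlow and D. Jafferis, *The factorization problem in Jackiw–Teitelboim gravity*, arXiv:1804.01081.
13. D. Harlow and J.-q. Wu, *Algebra of diffeomorphism-invariant observables in Jackiw–Teitelboim gravity*, arXiv:2108.04841.
14. G. Penington and E. Witten, *Algebras and states in JT gravity*, arXiv:2301.07257.
15. D. K. Kolchmeyer, *von Neumann algebras in JT gravity*, arXiv:2303.04701.
16. P. Gao, D. L. Jafferis and D. K. Kolchmeyer, *An effective matrix model for dynamical end of the world branes in Jackiw–Teitelboim gravity*, arXiv:2104.01184.
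17. J. Maldacena, D. Stanford and Z. Yang, *Diving into traversable wormholes*, arXiv:1704.05333.
18. S. Gao and R. M. Wald, *Theorems on gravitational time delay and related issues*, arXiv:gr-qc/0007021.
19. N. Engelhardt and Å. Folkestad, *General bounds on holographic complexity*, arXiv:2109.06883.
20. M. Fitkevich, D. Levkov and Y. Zenkevich, *Exact solutions and critical chaos in dilaton gravity with a boundary*, arXiv:1702.02576.
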